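\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cut}{\mathrm{cut}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Sharp regularity of wave functions: a short proof]
{A Short Proof of the Sharp Regularity of Many-Electron Wave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournais, M.~and T.~Hoffmann-Ostenhof and {\O}stergaard S{\o}rensen proved
that a molecular wave function, divided by an explicit universal factor, has
locally bounded second derivatives, and that this is optimal. We give a short
proof of their theorem and of the accompanying \emph{a priori} estimate. The
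Hessian is written as an integral of Gaussian averages over all length scales.
At each scale, every singular unit vector in the equation is replaced by a
constant or an odd function. The error is integrable, and what remains gives
the logarithmic part of the factor. No auxiliary equation has to be solved.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and results}

Consider $N$ electrons, with coordinates $\bx=(x_1,\dots,x_N)\in\R^{3N}$, in
the field of $L$ nuclei with positive charges $\mathbf Z=(Z_1,\dots,Z_L)$,
fixed at distinct points $\mathbf X=(X_1,\dots,X_L)$ of $\R^3$. With
$y_{i,\ell}=x_i-X_\ell$, the Hamiltonian is
\[
 H=-\Delta+V,\qquad
 V=-\sum_{\ell=1}^L\sum_{i=1}^N\frac{Z_\ell}{|y_{i,\ell}|}
   +\sum_{i<j}\frac1{|x_i-x_j|}.
\]
Let $E\in\R$ and let $\Omega\subseteq\R^{3N}$ be open. We call $\psi$ a
\emph{solution} of $H\psi=E\psi$ in $\Omega$ if
$\psi,V\psi\in L^1_\loc(\Omega)$ and the equation holds in the sense of
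distributions. Neither symmetry nor decay is assumed.

Kato \cite{Kato} proved that the eigenfunctions of $H$ are locally Lipschitz.
The discontinuities of their gradients are described by
\begin{equation}\label{F2}
 F_2(\bx)=-\frac12\sum_{\ell=1}^L\sum_{i=1}^N Z_\ell|y_{i,\ell}|
          +\frac14\sum_{i<j}|x_i-x_j| .
\end{equation}
Indeed, $\Delta F_2=V$, so $u=e^{-F_2}\psi$ satisfies
\begin{equation}\label{equ}
 \Delta u=-Eu-2\nabla F_2\cdot\nabla u-|\nabla F_2|^2u .
\end{equation}
The coefficients here are bounded, whence $u\in C^{1,\alpha}$ for all
$\alpha<1$; see \cite{HHS}. The second derivatives of $u$ may still diverge
logarithmically where two electrons meet a nucleus, as in Fock's expansion for
helium \cite{Fock}. Fournais, M.~and T.~Hoffmann-Ostenhof and {\O}stergaard
S{\o}rensen showed that this divergence is entirely accounted for by
\begin{equation}\label{F3}
 F_3(\bx)=C_0\sum_{\ell=1}^L\sum_{i<j}Z_\ell\,(y_{i,\ell}\cdot y_{j,\ell})
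 \ln\big(|y_{i,\ell}|^2+|y_{j,\ell}|^2\big),\qquad C_0=\frac{2-\pi}{12\pi}.
\end{equation}
The purpose of this paper is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{FHHS}}]\label{thm:main}
Every solution of $H\psi=E\psi$ in $\Omega$ has the form
\[
 \psi=e^{F_2+F_3}\phi_3,\qquad \phi_3\in C^{1,1}(\Omega).
\]
This is optimal: no factor depending only on $N,\mathbf X,\mathbf Z$, used in
place of $e^{F_2+F_3}$, always leaves a quotient with continuous second
derivatives.
\end{thm}

\begin{proof}[Proof of the optimality]
We use the example of \cite{FHHS}. The operator $-\Delta-Z/|x|$ on $\R^3$ has
the eigenfunctions $\psi_1=e^{-Z|x|/2}$ and $\psi_2=x^{(1)}e^{-Z|x|/4}$, where
$x^{(1)}$ is the first coordinate of $x$. Suppose that
$\psi_k=\widetilde{\mathcal F}\phi^{(k)}$ with $\phi^{(k)}\in C^2$ for $k=1,2$.
Then $\phi^{(1)}$ has no zeros, so $\psi_2/\psi_1=\phi^{(2)}/\phi^{(1)}$ is
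$C^2$. On the first coordinate axis this quotient equals $te^{Z|t|/4}$, whose
second derivative jumps at $t=0$. This is a contradiction.
\end{proof}

Remark~\ref{rem:opt} shows that the same obstruction is present for every
choice of $N,\mathbf X,\mathbf Z$.

The proof of Theorem~\ref{thm:main} also yields the uniform estimate of
\cite{FHHS}. Fix $\chi\in C_0^\infty(\R;[0,1])$, equal to $1$ on $[-1,1]$ and
to $0$ outside $(-2,2)$. Obtain $F_{2,\cut}$ from \eqref{F2} by replacing each
distance $t$ by $\chi(t)t$, and $F_{3,\cut}$ from \eqref{F3} by multiplying
each term by $\chi(|y_{i,\ell}|)\chi(|y_{j,\ell}|)$. The function
$F_\cut=F_{2,\cut}+F_{3,\cut}$ and its gradient are bounded on $\R^{3N}$.

\begin{thm}[{\cite[Theorem 1.4 and Remark 1.5]{FHHS}}]\label{thm:apriori}
Let $\psi$ be a solution of $H\psi=E\psi$ in $\Omega$. Let $0<R<R'$, and let
$B=B(\bx_0,R)$ and $B'=B(\bx_0,R')$ satisfy $\overline{B'}\subset\Omega$. Then
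\[
 \|e^{-F_\cut}\psi\|_{C^{1,1}(B)}
 +\|D^2\psi-\psi\,D^2F_\cut\|_{L^\infty(B)}\le C\|\psi\|_{L^\infty(B')},
\]
where $C$ depends only on $N,\mathbf Z,E,\chi,R,R'$.
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}[\rm (i)]
\item The proof in \cite{FHHS} first constructs a solution of
$\Delta K=-|\nabla F_2|^2$. This requires spherical harmonic expansions in
$\R^6$ and a study of their sums near each type of singular point. A further
family of Poisson equations removes the first order term in \eqref{equ}. Both
steps use a special $C^{1,1}$ theorem for Newton potentials, and both are
redone with cut-offs to obtain Theorem~\ref{thm:apriori}. Here all of this is
replaced by one pointwise estimate, Theorem~\ref{thm:hess}, applied once,
directly to \eqref{equ}.

\item We know of no other proof of Theorem~\ref{thm:main}. Recent work on
density matrices \cite{Hearnshaw,FS} quotes the $C^{1,1}$ regularity from
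\cite{FHHS}. The Fourier methods of \cite{Ehrlacher,MY} give Barron regularity
of every order below two, which does not imply bounded second derivatives.

\item Several ingredients are borrowed. The functions $\gamma_2,\gamma_3$ of
Section~\ref{sec:proofs} come from \cite{FHHS}, as does the observation that
symmetry excludes a three-electron logarithm. The proof of
\cite[Theorem 2.6]{FHHS} already separates the scales below and above the
distance to a \emph{single} singular subspace. Our point is that this can be
done for all subspaces at once, factor by factor, however they intersect. The
heat kernel identity \eqref{rep} and the plane wave formula \eqref{plane} are
classical. Bounding a Hessian by following the quadratic part of a solution
through the scales is a known technique in free boundary problems; see
\cite{ALS} and \cite[Section 2]{IMN}, which contains an analogue of
\eqref{rep} on balls. For related cancellations by symmetry in fluid
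mechanics, see \cite{EJ}.
\end{enumerate}
\end{rem}

\subsection{Organisation of the paper}

Section~\ref{sec:ell} lists the textbook facts that are used, and then states
and proves the Hessian estimate. Section~\ref{sec:proofs} deduces
Theorems~\ref{thm:main} and~\ref{thm:apriori}. Two Gaussian averages, one of
which determines $C_0$, are evaluated in Appendix~\ref{app}.

\subsection{Notation}

We write $\hat y=y/|y|$ for $y\ne0$, $D^2$ for the weak Hessian, and $|\cdot|$
for the Euclidean norm of a vector or the operator norm of a matrix. The class
$C^{1,1}(\Omega)=W^{2,\infty}_\loc(\Omega)$ consists of the functions with
locally Lipschitz gradient. H\"older norms include the supremum norm. For
$t>0$ put
\[
 \lambda(t)=\max\{-\ln t,0\}=\int_0^1\mathbf 1_{\{\rho\ge t\}}\,\frac{d\rho}\rho ,
\]
and note that $|\lambda(s)-\lambda(t)|\le|\ln(s/t)|$.

Brackets $\langle\,\cdot\,\rangle$ denote the mean over a standard Gaussian
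vector $\xi\in\R^n$. To a bounded function $g$ on $\R^n$ we attach the
symmetric matrix
\[
 M[g]=\big\langle g(\xi)\,(\xi\otimes\xi-I)\big\rangle .
\]
The definition shows that
\begin{equation}\label{M}
 |M[g]|\le\big\langle(1+|\xi|^2)\,|g(\xi)|\big\rangle,\qquad
 M[g]=0\ \text{ if $g$ is constant or odd.}
\end{equation}

\section{Elliptic regularity}\label{sec:ell}

\subsection{Known results}

Only the following standard facts are quoted without proof.

\begin{prop}\label{prop:known}
Let $\Omega\subseteq\R^n$ be open, $n\ge3$, and let $1<p<\infty$.
\begin{enumerate}[\rm (i)]
\item Let $w\in L^1_\loc(\Omega)$. If $\Delta w\in L^1_\loc$ and $p<n/(n-1)$,
then $w\in W^{1,p}_\loc$. If $\Delta w\in L^p_\loc$, then $w\in W^{2,p}_\loc$.
\item Let $u\in W^{2,p}_\loc(\Omega)$ solve $\Delta u+b\cdot\nabla u+cu=0$,
where $|b|,|c|\le A$. Then $u\in W^{2,q}_\loc$ for all $q<\infty$. If $R<R'$
and $\overline{B(x_0,R')}\subset\Omega$, then
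\[
 \|u\|_{C^{1,1/2}(B(x_0,R))}\le C(n,A,R,R')\,\|u\|_{L^\infty(B(x_0,R'))}.
\]
\item (Hardy's inequality.) If $p<3$ and $w\in W^{1,p}(\R^3)$, then
$\big\||y|^{-1}w\big\|_p\le\frac p{3-p}\|\nabla w\|_p$.
\end{enumerate}
\end{prop}

Part (i) is Weyl's lemma together with the bounds for the Newton potential in
\cite[Lemma 7.12, Theorem 9.9]{GT}. Part (ii) is
\cite[Lemma 9.16, Theorem 9.11]{GT} together with Morrey's embedding.

\subsection{A pointwise estimate for the Hessian}\label{sub:new}

Let $(\Sigma_a)$ be a finite family of affine subspaces of $\R^n$, each of
codimension at least two. Let $p_a(x)$ be the vector from the nearest point of
$\Sigma_a$ to $x$. Then
\[
 p_a(x+\xi)=p_a(x)+P_a\xi,
\]
where $P_a$ is an orthogonal projection of rank at least two. Put
$r_a(x)=|p_a(x)|$ and $\omega_a(\xi)=P_a\xi/|P_a\xi|$. Given real numbers
$c_a$, let $F=\sum_a c_ar_a$, so that $\nabla F=\sum_a c_a\hat p_a$. Outside
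$\bigcup_a\Sigma_a$ define
\begin{equation}\label{Lambda}
 \Lambda(x)=\sum_{a,b}c_ac_b\,\lambda\big(\max\{r_a(x),r_b(x)\}\big)\,
 M[\omega_a\cdot\omega_b].
\end{equation}

\begin{thm}\label{thm:hess}
Let $0<\alpha<1$. Suppose that $v\in W^{2,2}(\R^n)$ satisfies
\[
 \Delta v=f:=g_0+g_1\cdot\nabla F-g_2|\nabla F|^2,
\]
where $g_0,g_2$ are scalar functions, $g_1$ is a vector field, and
\[
 K:=\|v\|_{L^\infty(\R^n)}+\sum_{k=0}^2\|g_k\|_{C^{0,\alpha}(\R^n)}<\infty .
\]
Then $|D^2v-g_2\Lambda|\le CK$ almost everywhere, where $C$ depends only on
$n$, $\alpha$ and the numbers $c_a$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:hess}}

For bounded $h$ and $\rho>0$, let $h_\rho(x)=\langle h(x+\rho\xi)\rangle$. This
is the convolution of $h$ with $(2\pi\rho^2)^{-n/2}e^{-|z|^2/2\rho^2}$.
Differentiating the kernel gives
\[
 \partial_\rho h_\rho=\rho\,\Delta h_\rho,\qquad
 D^2h_\rho(x)=\rho^{-2}M[h(x+\rho\,\cdot)].
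\]
Hence
$\partial_\rho D^2v_\rho(x)=\rho D^2f_\rho(x)=\rho^{-1}M[f(x+\rho\,\cdot)]$,
and so
\begin{equation}\label{rep}
 D^2v_\varepsilon(x)=M[v(x+\cdot)]
 -\int_\varepsilon^1M[f(x+\rho\,\cdot)]\,\frac{d\rho}\rho .
\end{equation}
As $\varepsilon\to0$ we have $D^2v_\varepsilon\to D^2v$ in $L^2$, and therefore
almost everywhere along a sequence. Fix a point of convergence
$x\notin\bigcup_a\Sigma_a$, and write $r_a=r_a(x)$.

The vector $\hat p_a(x+\rho\xi)$ is the direction of the sum
$p_a(x)+\rho P_a\xi$. We replace it by the direction of one of the two
summands:
\[
 m_a(\rho,\xi)=
 \begin{cases}
  \hat p_a(x),&\rho<r_a,\\
  \omega_a(\xi),&\rho\ge r_a.
 \end{cases}
\]
Let $\delta_a(\rho,\xi)=|\hat p_a(x+\rho\xi)-m_a(\rho,\xi)|$ be the error. The
elementary inequality $|\hat y-\hat z|\le2|y-z|/|z|$ gives, for $P_a\xi\ne0$,
\begin{equation}\label{key}
 \int_0^\infty\!\delta_a(\rho,\xi)\frac{d\rho}\rho
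 \le\int_0^{r_a}\frac{2\rho|P_a\xi|}{r_a}\frac{d\rho}\rho
   +\int_{r_a}^\infty\!\frac{2r_a}{\rho|P_a\xi|}\frac{d\rho}\rho
 =2|P_a\xi|+\frac2{|P_a\xi|}.
\end{equation}
The right side does not depend on $x$.

Make this replacement in $f$, and freeze the coefficients at $x$. That is, set
\[
 f^*(\rho,\xi)=g_0(x)+g_1(x)\cdot\sum_ac_am_a
               -g_2(x)\sum_{a,b}c_ac_b\,m_a\cdot m_b .
\]
Since $\hat p_a$ and $m_a$ are unit vectors,
\[
 |f(x+\rho\xi)-f^*(\rho,\xi)|
 \le CK\Big(\rho^\alpha|\xi|^\alpha+\sum_a\delta_a(\rho,\xi)\Big).
\]
By \eqref{M}, Tonelli's theorem and \eqref{key}, it follows that
\begin{multline}\label{err}
 \int_0^1\big|M[f(x+\rho\,\cdot)]-M[f^*(\rho,\cdot)]\big|\,\frac{d\rho}\rho\\
 \le CK\Big\langle(1+|\xi|^2)\Big(|\xi|^\alpha
      +\sum_a\big(|P_a\xi|+|P_a\xi|^{-1}\big)\Big)\Big\rangle\le CK .
\end{multline}
The last mean is finite because every $P_a$ has rank at least two.

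As a function of $\xi$, each $m_a$ is constant or odd. The same is true of
$m_a\cdot m_b$ unless $\rho\ge\max\{r_a,r_b\}$, in which case
$m_a\cdot m_b=\omega_a\cdot\omega_b$. Thus \eqref{M} gives
\[
 M[f^*(\rho,\cdot)]=-g_2(x)\sum_{a,b}c_ac_b\,
 \mathbf 1_{\{\rho\ge\max\{r_a,r_b\}\}}\,M[\omega_a\cdot\omega_b].
\]
The integral of this over $(0,1)$ against $d\rho/\rho$ is $-g_2(x)\Lambda(x)$.
Now let $\varepsilon\to0$ in \eqref{rep}. By \eqref{err} and the bound
$|M[v(x+\cdot)]|\le CK$, we obtain $|D^2v(x)-g_2(x)\Lambda(x)|\le CK$. \qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:apriori}}
\label{sec:proofs}

From now on $n=3N$ and $\xi=(\xi_1,\dots,\xi_N)$ with $\xi_i\in\R^3$. The
function $F_2$ has the form $\sum_ac_ar_a$ of Subsection~\ref{sub:new}. The
index $a$ runs over the electron--nucleus pairs $(i,\ell)$ and the electron
pairs $\{i,j\}$:
\[
\renewcommand{\arraystretch}{1.3}
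\begin{array}{c|c|c|c|c}
 a&\Sigma_a&r_a&c_a&c_a\omega_a(\xi)\\\hline
 (i,\ell)&\{x_i=X_\ell\}&|y_{i,\ell}|&-Z_\ell/2
   &-\tfrac12Z_\ell\nabla_\xi|\xi_i|\\
 \{i,j\}&\{x_i=x_j\}&|x_i-x_j|/\sqrt2&\sqrt2/4
   &\tfrac14\nabla_\xi|\xi_i-\xi_j|
\end{array}
\]
All these subspaces have codimension three. Let $\Lambda$ be the corresponding
function \eqref{Lambda}.

\subsection{Proof of Theorem~\ref{thm:main}}

We first identify $\Lambda$. Put
$d_{ij\ell}=(|y_{i,\ell}|^2+|y_{j,\ell}|^2)^{1/2}$, and let $S_{ij}$ be the
constant matrix $D^2(x_i\cdot x_j)$.

\begin{lem}\label{lem:Lambda}
With a remainder that is bounded on $\R^{3N}$ in terms of $N$ and $\mathbf Z$,
\[
 \Lambda=-2C_0\sum_{\ell=1}^L\sum_{i<j}Z_\ell\,\lambda(d_{ij\ell})\,S_{ij}+O(1).
\]
\end{lem}

\begin{proof}
If $a$ and $b$ have no electron in common, then $\omega_a\cdot\omega_b=0$. If
$a=b$, or if $a=(i,\ell)$ and $b=(i,\ell')$, then $\omega_a\cdot\omega_b=1$. By
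\eqref{M}, these terms do not contribute to \eqref{Lambda}. In every other
term, $a$ and $b$ are two sides, meeting at an electron, of a unique triangle
$T$. Its vertices are either $x_i,x_j,X_\ell$ or $x_i,x_j,x_k$.

The longer of any two sides of a triangle lies between a quarter and a half of
the perimeter $|T|$. We may therefore replace $\lambda(\max\{r_a,r_b\})$ by
$\lambda(|T|)$, with a bounded error. For the same reason,
$\lambda(|T|)=\lambda(d_{ij\ell})+O(1)$ for a triangle of the first kind.

The sum of $c_ac_b\,\omega_a\cdot\omega_b$ over the ordered pairs $(a,b)$
belonging to $T$ is $-\frac14Z_\ell\,\gamma_2(\xi_i,\xi_j)$ for the first kind
and $\frac18\gamma_3(\xi_i,\xi_j,\xi_k)$ for the second, where
\begin{align*}
 \gamma_2(x,y)&=(\hat x-\hat y)\cdot\widehat{x-y},\\
 \gamma_3(x,y,z)&=\widehat{x-y}\cdot\widehat{x-z}
   +\widehat{y-x}\cdot\widehat{y-z}+\widehat{z-x}\cdot\widehat{z-y}.
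\end{align*}
By Lemma~\ref{lem:moments}, $M$ maps these sums to $-2C_0Z_\ell S_{ij}$ and to
$0$, respectively.
\end{proof}

Now let $\psi$ be a solution in $\Omega$; we may assume that it is real. Take
any balls $B\subset B'$ as in Theorem~\ref{thm:apriori}, and put
\[
 u=e^{F_2(\bx_0)-F_2}\psi .
\]
Below, $C$ denotes constants depending only on $N,\mathbf Z,E,R,R'$. Since
$\nabla F_2$ is bounded on $\R^{3N}$, we have $|u|\le C|\psi|$ on $B'$.

To justify \eqref{equ}, fix $1<p<n/(n-1)$. Proposition~\ref{prop:known}(i)
gives $\psi\in W^{1,p}_\loc$. Hardy's inequality in the variables normal to
$\Sigma_a$ then gives $\psi/r_a\in L^p_\loc$ for every $a$. Hence
$\Delta\psi\in L^p_\loc$ and $\psi\in W^{2,p}_\loc$. As
$|D^2F_2|\le C\sum_ar_a^{-1}$ and $\Delta F_2=V$, the product rule shows that
$u$ belongs to $W^{2,p}_\loc$ and satisfies \eqref{equ}. By
Proposition~\ref{prop:known}(ii), $u\in W^{2,2}_\loc$ and
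\[
 \|u\|_{C^{1,1/2}(B'')}\le C\|\psi\|_{L^\infty(B')}<\infty,\qquad
 B''=B\big(\bx_0,\tfrac12(R+R')\big).
\]

Choose $\eta\in C_0^\infty(B'')$ with $\eta=1$ on $B$, as the translate of a
function depending only on $R$ and $R'$. By \eqref{equ}, $v=\eta u$ satisfies
the hypotheses of Theorem~\ref{thm:hess} with $F=F_2$, $\alpha=\frac12$,
\[
 g_0=2\nabla\eta\cdot\nabla u+(\Delta\eta-E\eta)u,\qquad
 g_1=-2\eta\nabla u,\qquad g_2=\eta u,
\]
and $K\le C\|\psi\|_{L^\infty(B')}$. Consequently
\begin{equation}\label{est}
 |u|+|\nabla u|+|D^2u-u\Lambda|\le C\|\psi\|_{L^\infty(B')}
 \quad\text{a.e.\ in }B.
\end{equation}

It remains to absorb $\Lambda$ into the exponent. Suppose that
$G\in C^1(B)\cap W^{2,2}(B)$ satisfies
\begin{equation}\label{G}
 |G|+|\nabla G|+|D^2G-\Lambda|\le A\quad\text{a.e.\ in }B
\end{equation}
for some constant $A$. The identity
\begin{align*}
 e^GD^2(e^{-G}u)&=(D^2u-u\Lambda)-u\,(D^2G-\Lambda)\\
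 &\quad-\nabla u\otimes\nabla G-\nabla G\otimes\nabla u
       +u\,\nabla G\otimes\nabla G
\end{align*}
and \eqref{est} then give
\begin{equation}\label{final}
 \|e^{-G}u\|_{C^{1,1}(B)}\le Ce^A(1+A)^2\,\|\psi\|_{L^\infty(B')}.
\end{equation}

We check that $G=F_3$ is admissible. For $y=(y_1,y_2)\in\R^3\times\R^3$ let
$w(y)=(y_1\cdot y_2)\ln|y|^2$. This function lies in $C^1\cap W^{2,2}_\loc$.
The difference $D^2w-(\ln|y|^2)\,D^2(y_1\cdot y_2)$ is homogeneous of degree
zero and smooth away from the origin, hence bounded. Therefore
\begin{equation}\label{w}
 D^2w+2\lambda(|y|)\,D^2(y_1\cdot y_2)\in L^\infty_\loc(\R^6).
\end{equation}
By \eqref{F3} and Lemma~\ref{lem:Lambda}, $G=F_3$ satisfies \eqref{G} for some
finite $A$. So \eqref{final} shows that $\phi_3=e^{-F_2(\bx_0)}e^{-F_3}u$ is
$C^{1,1}$ on $B$. Since $\bx_0\in\Omega$ was arbitrary, the theorem is proved.
\qed

\begin{rem}\label{rem:opt}
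For local solutions, optimality holds for every $N,\mathbf X,\mathbf Z$ and
$E$. Let $\mathbf z$ lie on $\Sigma_{(1,1)}$ and on no other $\Sigma_a$, and
let $U=B(\mathbf z,\varepsilon)$. The Newton potential maps $L^\infty(U)$ to
$C^1(\overline U)$ with norm $O(\varepsilon)$. For small $\varepsilon$, a
Neumann series therefore gives solutions
\[
 u_1=1+O(\varepsilon),\qquad u_2=y_{1,1}^{(1)}+O(\varepsilon)
\]
of \eqref{equ} in $U$, with errors measured in $C^1(\overline U)$. The
functions $\psi_k=e^{F_2}u_k$ solve $H\psi=E\psi$ in $U$, and $\psi_1>0$. Their
quotient $q=\psi_2/\psi_1$ satisfies $\nabla_{x_1}q(\mathbf z)\ne0$ and
\[
 \Delta q+2\nabla\ln u_1\cdot\nabla q=-2\nabla F_2\cdot\nabla q .
\]
The right side is $Z_1\hat y_{1,1}\cdot\nabla_{x_1}q$ plus a function that is
continuous at $\mathbf z$, so it has no limit at $\mathbf z$. Thus
$q\notin C^2(U)$, and $\psi_1,\psi_2$ cannot both be $C^2$ multiples of one
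factor.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:apriori}}

Take
\[
 G=F_\cut-F_2+F_2(\bx_0)=F_{3,\cut}+(F_{2,\cut}-F_2)+F_2(\bx_0),
\]
so that $e^{-G}u=e^{-F_\cut}\psi=:\phi$. We verify \eqref{G} with $A$
independent of $\bx_0$.

On $B$ we have $|G|\le\|F_\cut\|_\infty+R\|\nabla F_2\|_\infty$. The function
$F_{2,\cut}-F_2$ is smooth, with bounded first and second derivatives, because
this is true of $(\chi(|x|)-1)|x|$ on $\R^3$. Finally,
$\chi(|y_1|)\chi(|y_2|)w(y)$ has compact support, is smooth away from the
origin, and equals $w$ for $|y|\le1$. For this function, \eqref{w} thus holds
with $L^\infty$ in place of $L^\infty_\loc$. By Lemma~\ref{lem:Lambda},
$D^2F_{3,\cut}-\Lambda$ is bounded on $\R^{3N}$, and so is $\nabla F_{3,\cut}$.

Hence \eqref{final} gives the asserted bound on $\|\phi\|_{C^{1,1}(B)}$. The
other bound follows from it, since $F_\cut$ and $\nabla F_\cut$ are bounded and
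\begin{multline*}
 D^2\psi-\psi D^2F_\cut
 =e^{F_\cut}\big(D^2\phi+\nabla\phi\otimes\nabla F_\cut\\
  +\nabla F_\cut\otimes\nabla\phi+\phi\,\nabla F_\cut\otimes\nabla F_\cut\big).
\end{multline*}
This completes the proof. \qed

\appendix
\section{Computation of $M[\gamma_2]$ and $M[\gamma_3]$}\label{app}

\begin{lem}\label{lem:moments}
For distinct $i,j,k$,
\[
 M[\gamma_3(\xi_i,\xi_j,\xi_k)]=0,\qquad
 M[\gamma_2(\xi_i,\xi_j)]=8C_0\,S_{ij}.
\]
\end{lem}

\begin{proof}
If a bounded function $g$ is invariant under translations along a unit vector
$e$, then $M[g]e=0$. Indeed, write $\xi=te+\xi'$ with $\xi'\perp e$. Since $t$
and $\xi'$ are independent,
\[
 M[g]e=\big\langle g(\xi')\big((t^2-1)e+t\xi'\big)\big\rangle=0 .
\]

Let $g$ be either of the two functions in the lemma, and split $M[g]$ into
$3\times3$ blocks indexed by the electrons. By the preceding observation, a
block vanishes unless both of its indices occur in $g$. The function $g$ is
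unchanged when one matrix in $O(3)$ is applied to all its arguments. So each
remaining block commutes with $O(3)$ and is a multiple of $I_3$. As $g$ is
symmetric in its arguments, these blocks take one value $\sigma I_3$ on the
diagonal and one value $\tau I_3$ off it. Moreover, $g$ depends only on
$\hat\xi$, which is independent of $|\xi|$. Thus
$\Tr M[g]=\langle g\rangle\langle|\xi|^2-n\rangle=0$, and $\sigma=0$.

The function $\gamma_3$ is also invariant under a common translation of its
three arguments. On such a direction $M[g]$ acts as multiplication by $2\tau$.
Hence $\tau=0$, which proves the first formula.

For $\gamma_2$ we have found that $M[g]=\tau S_{ij}$. Take the trace of the
$(i,j)$ block and use the symmetry between $x=\xi_i$ and $y=\xi_j$. This gives
\[
 3\tau=\big\langle(x\cdot y)\,\gamma_2(x,y)\big\rangle
      =2\big\langle(x\cdot y)\,\hat x\cdot\widehat{x-y}\big\rangle .
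\]
Insert, with $z=x-y$, the formula
\begin{equation}\label{plane}
 \hat z=\frac1{2\pi}\int_{\mathbb S^2}\sgn(\theta\cdot z)\,\theta\,d\theta .
\end{equation}
(The integral is parallel to $z$ by symmetry, and
$\int_{\mathbb S^2}|\theta\cdot\hat z|\,d\theta=2\pi$.) By rotation invariance
all $\theta$ contribute equally. So for any fixed unit vector $\theta$,
\[
 3\tau=4\big\langle(x\cdot y)\,(\theta\cdot\hat x)\,
        \sgn(\theta\cdot x-\theta\cdot y)\big\rangle .
\]
For $s\in\R$, the Gaussian mean of $y\,\sgn(s-\theta\cdot y)$ over $y$ is
$-2(2\pi)^{-1/2}e^{-s^2/2}\,\theta$. We use this with $s=\theta\cdot x$, and
integrate over $x$ in the polar coordinates $r=|x|$, $t=\theta\cdot\hat x$:
\begin{align*}
 3\tau&=-\frac8{(2\pi)^2}\cdot2\pi\int_{-1}^1\int_0^\infty
        t^2r^3e^{-(1+t^2)r^2/2}\,dr\,dt\\
      &=-\frac{16}\pi\int_0^1\frac{t^2\,dt}{(1+t^2)^2}
       =-\frac{16}\pi\Big(\frac\pi8-\frac14\Big)=\frac{2(2-\pi)}\pi .
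\end{align*}
Therefore $\tau=8C_0$.
\end{proof}

\end{document}
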